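\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\restr}{\upharpoonright}
\newcommand{\de}{\downarrow}
\newcommand{\pass}{\mathsf{pass}}

\begin{document}

\title{The degrees below a 2-random: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias, Day and Lewis proved that any incomputable set which is computable
from a 2-random computes a 1-generic. They also showed that its degree has the
join property and is the join of a minimal pair of 1-generic degrees. We give a
short proof of all three results. They follow from one lemma about finite
extension constructions, whose proof involves no injury and no density theorem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

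\section{Introduction}

A finite extension argument asks, again and again, whether a certain search will
terminate. With random bits at hand one can often afford to guess. An
incomputable set which is merely computed by a random set need not compute any
random sequence, yet it retains much of this ability. The precise results are
due to Barmpalias, Day and Lewis \cite[Theorems 5.1, 9.3 and 10.1]{BDL}. If
$\mathbf{a}$ is a 2-random degree and $\mathbf{0}<\mathbf{b}\leq\mathbf{a}$,
then:
\begin{enumerate}
\item[(I)] $\mathbf{b}$ bounds a 1-generic degree;
\item[(II)] $\mathbf{b}$ has the join property;
\item[(III)] $\mathbf{b}$ is the join of a minimal pair of 1-generic degrees.
\end{enumerate}
Our main purpose is to give a simple proof of (I). All of the measure theory is
contained in Lemma \ref{le:main}, from which (I) follows in a few lines. The same
lemma yields (II) and (III), each of which has a separate measure construction
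in \cite{BDL}. We do not revisit the other results of that paper, such as the one
on strong minimal covers.

\subsection{The history of the argument}
The idea of making a small proportion of oracles wait for an event which may
never happen goes back to Martin \cite{Martin}. Paris \cite{Paris} showed that
almost no degree bounds a minimal degree, and Kurtz \cite{Kurtz} obtained (I) for
almost all $\mathbf{a}$. Kautz \cite{Kautz} proved (I) in the case
$\mathbf{b}=\mathbf{a}$.

That special case now has a short proof by the \emph{fireworks} method of
Rumyantsev and Shen \cite{RS}. Bienvenu and Patey \cite{BPa} formulated the method
as a kind of forcing, and Bienvenu and Porter \cite{BPo} showed that it works with
any Demuth random oracle. Each requirement guesses that its search will fail, and
guesses again whenever it is refuted, until it reaches a randomly chosen cap. It
then waits for the search to succeed. The analysis depends on the caps being
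independent and uniformly distributed, and so does not apply to an arbitrary
$\mathbf{b}\leq\mathbf{a}$.

The only earlier proof of (I) at full strength that we know of is the one in
\cite{BDL}. It first modifies the given functional so that it has no computable
outputs, using a theorem from \cite{HNS} on bases for randomness. It then runs an
injury construction with markers and submarkers, which repeatedly trim and refine
finite sets of reserved strings. A requirement may be attacked infinitely often
along a path, and a version of the Lebesgue density theorem for functionals is
proved in order to deal with this outcome.

\subsection{What is different here}
We keep the pattern of guesses and refutations from the fireworks method. From
\cite{BDL}, which builds on \cite{Paris, Kurtz}, we keep two ideas: proportions
are measured among the oracles that produce a given output, and one waits for
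measure to appear before reserving part of it. There are two changes.

First, we wait for a \emph{fixed} amount $\epsilon$ of measure, collected from all
oracles that make a $k$th attempt at a given requirement. Each attempt then
disposes of measure $\epsilon^2$, so the number of attempts is bounded and there
is no infinitary outcome.

Second, we never choose a set of reserved strings. An output waits until it sees
enough measure to its left. This is a one-sided use of the distribution function,
familiar from the conversion of computable measures to the uniform one (see
\cite{ZL, Kautz}). It needs no maintenance as new measure appears, and computable
outputs do it no harm.

\section{Background and notation}

We refer to \cite{DH} for general background. Lebesgue measure on $2^\omega$ is
denoted by $\mu$. We fix effective lists $\{W_e\}$ of the c.e.\ sets of binary
strings and $\{\Psi_i\}$ of the Turing functionals. We regard $\Psi^X$ as a finite
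or infinite binary sequence, and the suffix $[t]$ denotes approximation at stage
$t$. For finite or infinite sequences, $\alpha<_L\beta$ means that
$\rho0\subseteq\alpha$ and $\rho1\subseteq\beta$ for some string $\rho$.

A set $G$ is \emph{1-generic} if for each $e$ some prefix of $G$ either belongs to
$W_e$ or has no extension in $W_e$. A set $A$ is \emph{2-random} if
$A\notin\bigcap_d V_d$ whenever the $V_d$ are open classes, generated by uniformly
$\emptyset'$-c.e.\ sets of strings, with $\mu(V_d)\leq 2^{-d}$. Given a
$\Sigma^0_1$ class $U$ and a rational $q$, the oracle $\emptyset'$ can decide
whether $\mu(U)>q$, and so can compute the real $\mu(U)$.

Apart from the recursion theorem, the proof of (I) uses just one classical result
\cite{dLMSS, Sacks}: the sets which compute a given incomputable set form a null
class. Thus for any functional $\Psi$ and any incomputable $C$,
\begin{equation}\label{eq:atom}
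\lim_n \mu(\{X \mid \Psi^X\supseteq C\restr_n\})=0.
\end{equation}

\section{Methodology}\label{se:method}

\subsection{Programs and responders}
By a \emph{program} we mean an oracle-free algorithm which issues an unending
series of requests. Each request is computed from the \emph{history}, the finite
sequence of replies received so far. There are two kinds of request.
\begin{itemize}
\item A \emph{reading}. The reply is a bit.
\item An \emph{$e$-search}. This consists of a label $e\in\omega$ and a decision
procedure for a set of numbers, called its \emph{solutions}. The reply is either
the least solution or the symbol $\pass$. The latter is allowed whether or not a
solution exists.
\end{itemize}
The possible histories form a computable tree. A \emph{responder} is a partial
function which, given a history at which a search is issued, returns a reply to
that search. A responder and a set $B$ determine a \emph{run on $B$}, in which the
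$n$th reading receives the reply $B(n)$. The run is finite if some reply is
undefined.

\begin{lem}\label{le:main}
Suppose that $A$ is 2-random, that $B,C\leq_T A$ and that $C$ is incomputable.
For every program there is a partial $C$-computable responder such that the run
on $B$ is infinite and satisfies the following for each $e$.
\begin{equation}\label{eq:fair}
\parbox{10cm}{If the run issues infinitely many $e$-searches, and all of its
$e$-searches have solutions, then one of them is answered with a solution.}
\end{equation}
\end{lem}

For (I) no readings are needed. They are included for the coding in (II) and
(III).

\subsection{Proof of the lemma}
Let $\Theta^A=B$ and $\Psi^A=C$. Given $d\in\omega$, put
$\epsilon_e=2^{-d-e-3}$. Uniformly in $d$ we define a functional $\Gamma$ and a
$\emptyset'$-c.e.\ open class $V_d$ with $\mu(V_d)\leq 2^{-d}$, such that
$\Gamma^C$ is the required responder if $A\notin V_d$. This suffices because $A$
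is 2-random.

\medskip\noindent\textbf{Attempts.}
The following definition is by recursion on length. A history $h$ at which an
$e$-search is issued is an \emph{$e$-attempt} if, for every $e$-attempt
$g\subsetneq h$, the search issued at $g$ was answered $\pass$ in $h$ and has a
solution less than $|h|$. In other words, we try again once all previous attempts
are seen to have been given up wrongly. The \emph{rank} of $h$ is the number of
$e$-attempts $g\subsetneq h$.

Let $T_{e,k}$ be the set of $e$-attempts of rank $k$, and let $F_e$ be the set of
$e$-attempts whose search has no solution. By the definition of an attempt, each
of these sets is prefix-free. The $T_{e,k}$ are uniformly computable and the $F_e$
are uniformly $\emptyset'$-computable.

\medskip\noindent\textbf{Construction.}
For any $X$, the \emph{$X$-run} is the run on $\Theta^X$ whose responder is
$\Gamma$ with oracle $\Psi^X$. It goes no further if it needs an undefined bit of
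$\Theta^X$ or $\Psi^X$. For histories $h$ and binary strings $\gamma$, consider the
uniformly $\Sigma^0_1$ classes
\begin{gather*}
E_h=\{X\mid \text{the $X$-run reaches the history $h$}\},\\
U_{e,k}=\bigcup_{h\in T_{e,k}}E_h,
\qquad
L_h(\gamma)=\{X\in E_h\mid \Psi^X<_L\gamma\}.
\end{gather*}
Note that $E_g$ and $E_h$ are disjoint when $g$ and $h$ are incompatible.

Suppose that an $e$-search is issued at $h$. If $h$ is not an $e$-attempt, let
$\Gamma^Y(h)=\pass$. If $h\in T_{e,k}$, compute $\Gamma^Y(h)$ in two steps.
\begin{enumerate}
\item Wait for the least $t$ such that $\mu(U_{e,k}[t])>\epsilon_e$, and let
$w(h)=\mu(E_h[t])$.
\item For $u=0,1,2,\dots$ in turn, until a reply has been given: if $u$ is a
solution, reply $u$; otherwise read $Y\restr_u$, and reply $\pass$ if
\[
\mu\big(L_h(Y\restr_u)[u]\big)\geq\epsilon_e\, w(h).
\]
\end{enumerate}
Here $U_{e,k}[t]$ is the union of the $E_h[t]$ for $h\in T_{e,k}$, and
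$L_h(\gamma)[u]$ is defined from $E_h[u]$ and $\Psi^X[u]$. These are clopen
classes whose measures we can compute.

The reference to the classes $E_h$ is justified by the recursion theorem. Any
index for a c.e.\ set of pairs $(h,\tau)$ presents a family of $\Sigma^0_1$
classes. Using that family in (1) and (2) gives a functional $\Gamma$, and hence,
effectively, an index for the family $\{E_h\}$ that $\Gamma$ determines. We use an
index, computed from $d$, for which the two families coincide.

\medskip\noindent\textbf{Verification.}
\emph{Each attempt disposes of a fixed amount of measure.}
Suppose that $\mu(U_{e,k})>\epsilon_e$. Then step (1) terminates, with the same $t$
for all $h\in T_{e,k}$. So $w(h)\leq\mu(E_h)$ and
$\sum_{h\in T_{e,k}}w(h)>\epsilon_e$. For $h\in T_{e,k}$, let $R_h$ be the class of
$X\in E_h$ whose run receives the reply $\pass$ at $h$. We claim that
\begin{equation}\label{eq:pass}
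\mu(R_h)\leq\mu(E_h)-\epsilon_e\, w(h).
\end{equation}
This is clear if $R_h$ is empty. Otherwise let $S$ be the set of minimal strings
$\gamma$ with $\mu(L_h(\gamma))\geq\epsilon_e w(h)$. For each $X\in R_h$, the
sequence $\Psi^X$ extends a member of $S$. If $S_0\subseteq S$ is finite with
leftmost member $\gamma_0$, then those $X\in E_h$ for which $\Psi^X$ extends a
member of $S_0$ all lie outside $L_h(\gamma_0)$. Their measure is therefore at
most $\mu(E_h)-\epsilon_e w(h)$. Letting $S_0$ increase to $S$ gives
\eqref{eq:pass}.

A run can reach an $e$-attempt of rank $k+1$ only after receiving $\pass$ at one
of rank $k$. Summing \eqref{eq:pass} over $T_{e,k}$, we obtain
\[
\mu(U_{e,k})>\epsilon_e\ \Longrightarrow\
\mu(U_{e,k+1})\leq\mu(U_{e,k})-\epsilon_e^2 .
\]
So there is a least number $k(e)$ with $\mu(U_{e,k(e)})\leq\epsilon_e$, and
$\emptyset'$ can find it.

\smallskip
\emph{The test.} For $h\in F_e$ let
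\[
M_h(\gamma)=\{X\in E_h\mid \Psi^X<_L\gamma\ \text{ or }\ \Psi^X\supseteq\gamma\},
\]
and let $N_h$ be the union of those $M_h(\gamma)$ whose measure is less than
$2\epsilon_e\,\mu(E_h)$. We have $M_h(\gamma)\subseteq M_h(\gamma')$ whenever
$\gamma<_L\gamma'$ or $\gamma\supseteq\gamma'$. So for fixed $h$ these classes are
linearly ordered by inclusion, and $\mu(N_h)\leq 2\epsilon_e\,\mu(E_h)$. Define
\[
V_d=\bigcup_e\Big(U_{e,k(e)}\cup\bigcup_{h\in F_e}N_h\Big).
\]
Strict inequalities between $\emptyset'$-computable reals are $\emptyset'$-c.e., so
$V_d$ is a $\emptyset'$-c.e.\ open class, uniformly in $d$. Since $F_e$ is
prefix-free we have $\sum_{h\in F_e}\mu(E_h)\leq1$. Hence
$\mu(V_d)\leq\sum_e3\epsilon_e<2^{-d}$.

\smallskip
\emph{The run is infinite.} Suppose that $A\notin V_d$, and consider the $A$-run,
which is the run on $B$ with responder $\Gamma^C$. As $A\notin U_{e,k(e)}$, all of
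its $e$-attempts have rank less than $k(e)$. So step (1) always terminates.

Suppose that step (2) fails to terminate at some $e$-attempt $h$ of this run. Then
$h\in F_e$. Moreover $L_h(C\restr_n)[u]\subseteq L_h(C\restr_u)[u]$ for $u\geq n$,
so that
\[
\mu(L_h(C\restr_n))\leq\epsilon_e\,w(h)\leq\epsilon_e\,\mu(E_h)
\quad\text{for all $n$.}
\]
The open class $E_h$ contains $A$, so $\mu(E_h)>0$. By \eqref{eq:atom} it follows
that $\mu(M_h(C\restr_n))<2\epsilon_e\,\mu(E_h)$ for large $n$. But then
$A\in M_h(C\restr_n)\subseteq N_h\subseteq V_d$, a contradiction.

\smallskip
\emph{The run satisfies \eqref{eq:fair}.} Suppose that it issues infinitely many
$e$-searches, all of which have solutions and are answered $\pass$. By the
definition of an attempt, any finite number of $e$-attempts is then followed by
another. This is impossible, since the run makes at most $k(e)$ of them. \qed

\section{Bounding a 1-generic degree}

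From now on we only have to write programs. Finite objects are identified with
their codes, so that they may serve as labels and as solutions.

\begin{thm}[Barmpalias, Day and Lewis \cite{BDL}]\label{th:gen}
If $A$ is 2-random and $B\leq_T A$ is incomputable, then $B$ computes a 1-generic
set.
\end{thm}
\begin{proof}
The program builds strings $\sigma_s$, beginning with the empty string. At stage
$s=\langle e,n\rangle$ it issues an $e$-search for a pair $(\tau,t)$ such that
$\tau\supseteq\sigma_s$ and $\tau\in W_e[t]$. If it receives such a pair it sets
$\sigma_{s+1}=\tau0$, and otherwise it sets $\sigma_{s+1}=\sigma_s0$.

Apply Lemma \ref{le:main} with $C=B$, and let $G=\bigcup_s\sigma_s$ in the
resulting run. Then $G\leq_T B$. If every prefix of $G$ has an extension in $W_e$,
then every $e$-search has a solution, and by \eqref{eq:fair} some prefix of $G$
belongs to $W_e$.
\end{proof}

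The two halves of a 1-generic set are Turing incomparable \cite{Jockusch}, so it
follows that no 2-random degree bounds a minimal degree. As shown in
\cite[Section 6]{BDL}, this fails for Demuth randomness and for weak
2-randomness. Neither notion can therefore replace 2-randomness in Lemma
\ref{le:main}.

\section{The join property}

The join property for $\mathbf{b}$ says that whenever
$\mathbf{0}<\mathbf{c}<\mathbf{b}$, some $\mathbf{g}<\mathbf{b}$ has
$\mathbf{g}\vee\mathbf{c}=\mathbf{b}$. The proof of (II) in \cite{BDL} uses
splittings of large measure, together with a separate theorem for 1-generic
$\mathbf{b}$. Here we use the fact that the responder needs only the oracle $C$. As
in the argument of Posner and Robinson \cite{PR}, the join recovers the coded set
by retracing the construction.

\begin{thm}[Barmpalias, Day and Lewis \cite{BDL}]\label{th:join}
If $A$ is 2-random and $B\leq_T A$, then the degree of $B$ has the join property.
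\end{thm}
\begin{proof}
Let $C\leq_T B$ be incomputable. Change the program of Theorem \ref{th:gen} so
that, after each search has been answered, it reads a bit $b$ and appends $bb$ in
place of $0$. Apply Lemma \ref{le:main} to $B$ and $C$. As before, the run produces
a 1-generic $G\leq_T B$. Write $G=G_0\oplus G_1$. Since $G_1\not\leq_T G_0$, we
have $G_0<_T B$.

Given the history at the start of stage $s$, the oracle $C$ computes the reply to
the search at that stage. This determines the two adjacent positions of $G$ at
which $B(s)$ is written. One of them is even, so $G_0$ supplies $B(s)$, and we have
the history at the start of stage $s+1$. Hence $G_0\oplus C\equiv_T B$.
\end{proof}

\section{The top of a diamond}

For (III) we build two sets, and record in one of them the outcome of each search
made on behalf of the other. At no extra cost, both can be made to join a
prescribed degree up to $\mathbf{b}$. Statement (III), which is
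\cite[Theorem 10.1]{BDL}, follows by taking $C=B$.

\begin{thm}\label{th:diamond}
Suppose that $A$ is 2-random and $\emptyset<_T C\leq_T B\leq_T A$. Then there are
1-generic sets $G_0$ and $G_1$ which form a minimal pair and satisfy
\[
G_0\oplus G_1\equiv_T G_0\oplus C\equiv_T G_1\oplus C\equiv_T B.
\]
\end{thm}
\begin{proof}
The requirements, for $r<2$ and $e,i,j\in\omega$, are:
\begin{align*}
P_{r,e}&:\ \text{some prefix of $G_r$ is in $W_e$ or has no extension in $W_e$;}\\
Q_{i,j}&:\ \text{if $\Psi_i^{G_0}=\Psi_j^{G_1}$ is total, then it is computable.}
\end{align*}

\noindent\textbf{Construction.}
The program maintains a pair $(\alpha,\beta)$ of prefixes of $G_0$ and $G_1$, both
initially empty. It devotes infinitely many stages to each requirement, according
to a computable schedule.

At a stage for $P_{0,e}$ it searches, with label $(0,e)$, for $\alpha'\supseteq\alpha$
and $t$ such that $\alpha'\in W_e[t]$. The new pair is $(\alpha,\beta0)$ if the reply
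is $\pass$, and $(\alpha',\beta1)$ otherwise. Stages for $P_{1,e}$ are symmetric and
use the label $(1,e)$.

At a stage for $Q_{i,j}$, let $m$ be the number of searches with label $(3,i,j)$
issued so far.
\begin{enumerate}
\item[(a)] Search, with label $(2,i,j,m)$, for $\alpha_0,\alpha_1\supseteq\alpha$ and
$n$ such that $\Psi_i^{\alpha_0}(n)\de\neq\Psi_i^{\alpha_1}(n)\de$. If the reply is
$\pass$, the new pair is $(\alpha,\beta0)$. Otherwise go on to (b).
\item[(b)] Search, with label $(3,i,j)$, for $\beta'\supseteq\beta1$ such that
$\Psi_j^{\beta'}(n)\de$. If the reply is $\pass$, the new pair is
$(\alpha_00,\beta1)$. Otherwise it is $(\alpha_r1,\beta')$, where $r$ is least such
that $\Psi_i^{\alpha_r}(n)\neq\Psi_j^{\beta'}(n)$.
\end{enumerate}
Every stage ends by reading a bit and appending it to both strings.

\medskip\noindent\textbf{Verification.}
Apply Lemma \ref{le:main} to $B$ and $C$. The run produces $G_0,G_1\leq_T B$, and
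these are 1-generic just as in Theorem \ref{th:gen}.

Suppose that $\Psi_i^{G_0}=\Psi_j^{G_1}$ is total and incomputable, and consider
the stages for $Q_{i,j}$. Every search (a) has a solution, since otherwise we could
compute $\Psi_i^{G_0}(n)$ by finding any extension of $\alpha$ on which $\Psi_i$
converges at $n$. Every search (b) has a solution, since $\beta1\subset G_1$
whatever the reply. If (b) were reached exactly $m$ times, then infinitely many
searches would carry the label $(2,i,j,m)$ and all of them would be answered
$\pass$, contrary to \eqref{eq:fair}. So (b) is reached infinitely often. By
\eqref{eq:fair} one of its searches is answered with a solution, which makes
$\Psi_i^{G_0}\neq\Psi_j^{G_1}$. This contradiction shows that $Q_{i,j}$ is met.

It remains to compute $B$ from each of the three joins. Suppose that we know the
history at the start of stage $s$. It suffices to find the replies to the searches
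at that stage, since they determine where $B(s)$ is written in each of $G_0$ and
$G_1$. The oracle $C$ computes these replies directly. With the oracle
$G_0\oplus G_1$ we need only decide which replies are $\pass$, because any other
reply is a least solution and can be found by searching. For $P_{0,e}$ and for (a),
this is recorded in the bit $G_1(|\beta|)$, and for $P_{1,e}$ in the bit
$G_0(|\alpha|)$. For (b), the set $G_0$ extends exactly one of the incompatible
strings $\alpha_0$ and $\alpha_1$, and its next bit gives the answer.
\end{proof}

\end{document}
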